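\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{definition}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{example}[prop]{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\title{Normalised Laplacian cospectrality classes of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The cospectrality class of a graph $G$ consists of the graphs whose normalised Laplacian has the same eigenvalues as that of $G$. The class of the cycle $C_n$ is known to contain a second graph when $n$ is a multiple of $4$, and Butler~(2016) conjectured that every other cycle is alone in its class. We prove this conjecture. We also observe that its sharper form, which lists all graphs cospectral with a cycle, fails for $n=16,24,32,\ldots$, because of a metric graph found by Pistol.
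\end{abstract}

\section{Definitions and Introduction}
Let $G$ be a finite simple graph with vertex set $V$ and edge set $E$, and put $n=|V|$ and $m=|E|$. Write $A$ for its adjacency matrix and $D$ for the diagonal matrix of the degrees $d_v$. The \emph{normalised Laplacian} of $G$ is
$$\cL=D^{-1/2}(D-A)D^{-1/2},$$
where the entry of $D^{-1/2}$ at an isolated vertex is taken to be $0$. The \emph{spectrum} of $G$ will always mean the multiset of eigenvalues of $\cL$. In the absence of isolated vertices, knowing it is the same as knowing the eigenvalues of the transition matrix $D^{-1}A$ of the random walk on $G$. General accounts are given in~\cite{butler,chung}.

Two graphs with the same spectrum are \emph{cospectral}. The \emph{cospectrality class} $\cN(G)$ is the set of graphs, up to isomorphism, that are cospectral with $G$. We say that $G$ is \emph{determined by its spectrum} if $\cN(G)=\{G\}$.

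Classes of this kind have been studied for many matrices and polynomials (see~\cite{vandam} for matrices). For the adjacency and Laplacian matrices, the class of a cycle is found at once, since the spectrum gives the number of edges and detects regularity. The normalised Laplacian spectrum does neither, and cospectral graphs may have different numbers of edges (see~\cite{butler,butlergrout}). It does record the following information.

\begin{prop}\cite{chung}\label{prop:basic}
The multiplicity of the eigenvalue $0$ is the number of components of $G$. A connected graph with at least one edge is bipartite if and only if $2$ is an eigenvalue.
\end{prop}

The eigenvalues of $C_n$ are $1-\cos(2\pi j/n)$ for $0\leq j<n$, so every graph in $\cN(C_n)$ is connected. Such a graph need not be a cycle. For $k\geq2$, let $\gamma_{4k}$ be formed from $C_{2k}$ by attaching two pendant paths, each with $k$ edges, at one vertex (see Figure~\ref{fig:mates}).

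\begin{prop}(See~\cite{butler}.)\label{prop:known}
The graph $K_{1,3}$ is cospectral with $C_4$, and $\gamma_{4k}$ is cospectral with $C_{4k}$ for $k\geq2$.
\end{prop}

Butler~\cite{butler} conjectured that these examples are the only ones (see also Berman, Chen, Chen, Liang and Zhang~\cite{berman}). We separate the conjecture into two parts.

\begin{conj}\label{conj:butler}
\begin{enumerate}[label=(\alph*)]
\item If $4\nmid n$, then $C_n$ is determined by its spectrum.
\item If $4\mid n$, then $\cN(C_n)$ consists of $C_n$ and the graph given by Proposition~\ref{prop:known}.
\end{enumerate}
\end{conj}

We know of no earlier proof of (a) for any infinite set of values of $n$. The closest work that we know concerns quantum walks and metric graphs. Kubota~\cite{kubota} classified the connected graphs whose Grover walk has period $6$, a family that contains $\cN(C_6)$. Pistol~\cite{pistol} found two metric graphs isospectral with a circle, namely a loop with two pendant edges and a loop with four.

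For $k\geq2$, let $\gamma'_{8k}$ be formed from $C_{2k}$ by attaching two pendant paths with $2k$ edges each at one vertex, and two with $k$ edges each at the opposite vertex. Our result is the following.

\begin{theorem}\label{thm:main}
For $n\geq3$, the cycle $C_n$ is determined by its normalised Laplacian spectrum if and only if $4\nmid n$. More precisely,
\begin{enumerate}[label=(\roman*)]
\item $\cN(C_n)=\{C_n\}$ if $4\nmid n$,
\item $K_{1,3}\in\cN(C_4)$, and $\gamma_{4k}\in\cN(C_{4k})$ for $k\geq2$,
\item $\gamma'_{8k}\in\cN(C_{8k})$ for $k\geq2$.
\end{enumerate}
\end{theorem}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \s in {0.6,-0.6}{
  \draw (0,\s)--(1,\s)--(2,0)--(3,\s)--(4,0);
  \foreach \x in {0,1,3}{\filldraw (\x,\s) circle[radius=2pt];}
  \draw (6,\s)--(9,\s)--(10,0)--(11,\s)--(12,0)--(13,\s)--(14,\s);
  \foreach \x in {6,7,8,9,11,13,14}{\filldraw (\x,\s) circle[radius=2pt];}
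}
\foreach \x in {2,4,10,12}{\filldraw (\x,0) circle[radius=2pt];}
\node at (2,-1.4) {$\gamma_8$};
\node at (10,-1.4) {$\gamma'_{16}$};
\end{tikzpicture}
\caption{Graphs cospectral with $C_8$ and $C_{16}$}\label{fig:mates}
\end{figure}

Thus Conjecture~\ref{conj:butler}(a) is true and Conjecture~\ref{conj:butler}(b) is false. The new content of the theorem is (i). Part (ii) is Proposition~\ref{prop:known}. Part (iii) is the discrete counterpart of Pistol's second example, and we claim no credit for the construction.

Our starting point is the method by which Ng~\cite{ng} found all graphs with the same independence polynomial as an odd cycle. That polynomial is split into irreducible factors coming from the minimal polynomials of cosines, and each factor has to belong wholly to one component of the unknown graph. The remaining candidates are eliminated by counting degrees and comparing coefficients at both ends of the polynomial. In our problem the unknown graph is connected, so we distribute the factors among the pieces left when a vertex or a block is deleted.

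Most of the work concerns $n\equiv2\pmod4$. In Section~\ref{sec:factor}, we factorise the characteristic polynomial of $C_n$. This shows that the geometric mean of the degrees of any $G\in\cN(C_n)$ is at least $2$, and it ties together the two smallest positive eigenvalues. In Section~\ref{sec:structure}, we use that tie to find a long cycle in $G$, and deduce from a spanning tree inequality that $G$ has at most nine leaves.

In Section~\ref{sec:notmult4}, a degree count shows that these restrictions leave only $C_n$, and the case of odd $n$ follows by taking a double cover. Multiples of $4$ are treated in Section~\ref{sec:mult4}.

\section{Factorisation of the Characteristic Polynomial of $C_n$}\label{sec:factor}
Throughout this section and the next, $n=2N$ where $N\geq3$ is odd, except in the general statements about bipartite graphs. By Proposition~\ref{prop:basic}, every $G\in\cN(C_n)$ is connected and bipartite. Its distinct eigenvalues are
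$$\mu_j=1-\cos(j\pi/N),\qquad 0\leq j\leq N,$$
of which $\mu_0=0$ and $\mu_N=2$ are simple and all the others are double.

\begin{definition}
Let $G$ be a connected graph with at least one edge. We write $\tau(G)$ for its number of spanning trees, and put
$$\Pi(G)=\prod_{v\in V}\frac{d_v}{2}.$$
For $X\subseteq V$, let $M[X]$ denote the principal submatrix of a matrix $M$ indexed by $X$, and let
$$\phi_X(x)=\det\big((xD-A)[X]\big)\in\mathbb{Z}[x].$$
\end{definition}

The degrees here are always those of $G$. The roots of $\phi_X$, with their multiplicities, are the numbers $1-\mu$ where $\mu$ is an eigenvalue of $\cL[X]$.

\begin{prop}\cite{lehmer,watkins}\label{prop:cos}
For $q\geq3$, the numbers $\cos(2\pi j/q)$ with $\gcd(j,q)=1$ and $1\leq j<q/2$ are precisely the roots of an irreducible polynomial over $\mathbb{Q}$.
\end{prop}

Let $f_q(x)$ be this polynomial, scaled to have coprime integer coefficients and a positive leading coefficient. Let $U(x)$ be the Chebyshev polynomial defined by $U(\cos\theta)=\sin N\theta/\sin\theta$. It has integer coefficients, leading coefficient $2^{N-1}$, and simple roots $\cos(j\pi/N)$ for $1\leq j\leq N-1$. Also $U(1)=N$, and $U(0)=\pm1$ because $N$ is odd. In particular the coefficients of $U$ are coprime, so Gauss's lemma gives
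$$U(x)=\prod_{q\mid n,\ q\geq3}f_q(x).$$

\begin{prop}\label{prop:factor}
If $G\in\cN(C_n)$, then
$$\phi_V(x)=4\,\Pi(G)\,(x^2-1)\,U(x)^2.$$
Moreover, $f_{2N}(x)=\pm f_N(-x)$.
\end{prop}
\begin{proof}
The two sides of the first identity have the same roots with the same multiplicities, and both have leading coefficient $2^n\Pi(G)$.

The number $-\cos(\pi/N)$ equals $\cos(2\pi j/N)$ for $j=(N-1)/2$, and this $j$ is coprime to $N$. Hence $f_N(-x)$ and $f_{2N}(x)$ have the common root $\cos(\pi/N)$. Both are irreducible with coprime coefficients, so they agree up to sign.
\end{proof}

\begin{example}
For $n=6$, $10$ and $18$, the factorisations of $U(x)$ are respectively
$$\underbrace{(2x+1)}_{f_3}\underbrace{(2x-1)}_{f_6},\qquad \underbrace{(4x^2+2x-1)}_{f_5}\underbrace{(4x^2-2x-1)}_{f_{10}},$$
$$\underbrace{(2x+1)}_{f_3}\underbrace{(2x-1)}_{f_6}\underbrace{(8x^3-6x+1)}_{f_9}\underbrace{(8x^3-6x-1)}_{f_{18}}.$$
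In each case, the substitution $x\mapsto-x$ exchanges, up to sign, the factors that contain the two largest roots.
\end{example}

This exchange has the following consequence.

\begin{corollary}\label{cor:conjugate}
If $G\in\cN(C_n)$ and $X\subseteq V$, then $\mu_1$ and $\mu_2$ have the same multiplicity (possibly $0$) as eigenvalues of $\cL[X]$.
\end{corollary}
\begin{proof}
The two multiplicities are the exponents of $f_{2N}$ and $f_N$ in $\phi_X$. Changing the signs of the rows and columns in one colour class of $G$ replaces $A$ by $-A$, so $\phi_X(-x)=\pm\phi_X(x)$. The exponents are therefore equal by Proposition~\ref{prop:factor}.
\end{proof}

Next we evaluate the factorisation at $1$ and at $0$. Part (i) below is a case of the usual spanning tree formula for $\cL$ (see~\cite{chung}).

\begin{prop}\label{prop:arith}
If $G\in\cN(C_n)$, then
\begin{enumerate}[label=(\roman*)]
\item $m\,\tau(G)=n^2\,\Pi(G)$,
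\item $N\mid\tau(G)$,
\item $\Pi(G)\geq1$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The matrix-tree theorem gives $\phi_{V-v}(1)=\tau(G)$ for every vertex $v$. Hence
$$\phi_V'(1)=\sum_{v\in V}d_v\,\phi_{V-v}(1)=2m\,\tau(G).$$
By Proposition~\ref{prop:factor}, we also have $\phi_V'(1)=8N^2\Pi(G)=2n^2\Pi(G)$.

(ii) Fix a vertex $v$. If $x$ is a root of $U$, then the kernel of $xD-A$ has dimension $2$, so it contains a nonzero vector vanishing at $v$. Thus every root of $U$ is a root of $\phi_{V-v}$. By Gauss's lemma, $U$ divides $\phi_{V-v}$ in $\mathbb{Z}[x]$. Now put $x=1$.

(iii) Putting $x=0$ in Proposition~\ref{prop:factor} gives $|\det A|=4\Pi(G)\neq0$. So the two colour classes have the same size, and $|\det A|=\delta^2$, where the integer $\delta$ is the determinant of the submatrix of $A$ between the classes. By (i), (ii) and the connectedness of $G$,
$$\delta^2=4\Pi(G)=\frac{m\,\tau(G)}{N^2}\geq\frac{m}{N}\geq\frac{2N-1}{N}>1.$$
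Therefore $\delta^2\geq4$.
\end{proof}

\section{Structure of a graph which is cospectral with $C_n$}\label{sec:structure}
We first show that a graph in $\cN(C_n)$ has a long cycle. Three standard facts about real symmetric matrices will be needed (see~\cite{horn} for the first two and~\cite{haynsworth} for the third).

\begin{prop}\label{prop:matrix}
Let $M$ be a real symmetric matrix.
\begin{enumerate}[label=(\roman*)]
\item (Interlacing.) For every real $t$, a principal submatrix of $M$ has at most as many eigenvalues in $(-\infty,t]$ as $M$ has.
\item (Perron--Frobenius.) If the off-diagonal entries of $M$ are nonpositive, and the nonzero ones form a connected graph on the index set, then the least eigenvalue of $M$ is simple and has a positive eigenvector.
\item (Inertia.) Suppose that $M=\left(\begin{smallmatrix}P&Q\\Q^T&R\end{smallmatrix}\right)$ with $R$ nonsingular, and let $S=P-QR^{-1}Q^T$. Then $M$ and $S$ have the same nullity, and the number of negative eigenvalues of $M$ is the sum of the corresponding numbers for $R$ and $S$.
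\end{enumerate}
\end{prop}

For a function $f\colon V\to\mathbb{R}$ and a real number $\mu$, put
$$\cE(f)=\sum_{uv\in E}(f(u)-f(v))^2,\qquad\|f\|^2=\sum_{v\in V}d_vf(v)^2,\qquad Z_\mu=(1-\mu)D-A.$$
Then $Z_\mu=D^{1/2}(\cL-\mu I)D^{1/2}$ and $f^TZ_\mu f=\cE(f)-\mu\|f\|^2$. For nonempty $X\subseteq V$, let $\nu(X)$ be the least eigenvalue of $\cL[X]$, so that
\begin{equation}\label{eq:rayleigh}
\cE(f)\geq\nu(X)\|f\|^2\quad\text{whenever $f$ vanishes outside $X$.}
\end{equation}
We identify an induced subgraph with its vertex set.

A \emph{block} of $G$ is a maximal connected subgraph with no cut vertex of its own. A \emph{branch} at a block $B$ is a component $H$ of $G-B$. By the maximality of $B$, exactly one vertex $v_H$ of $B$ has a neighbour in $H$, and $H$ is also a component of $G-v_H$. The choice of block in the next proof follows Fiedler~\cite{fiedler} and the Perron components of Kirkland and Fallat~\cite{kirkland}. The additional ingredient is Corollary~\ref{cor:conjugate}.

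\begin{prop}\label{prop:block}
If $G\in\cN(C_n)$, then $G$ has a block $B$ such that
\begin{enumerate}[label=(\roman*)]
\item $\nu(H)>\mu_1$ for every branch $H$ at $B$,
\item $\nu(H)<\mu_2$ for at most two branches $H$ at $B$,
\item $B$ is $2$-connected.
\end{enumerate}
\end{prop}
\begin{proof}
For each cut vertex $v$, choose a component of $G-v$ on which $\nu$ is smallest. In the tree of blocks and cut vertices, direct the edge between $v$ and a block $B\ni v$ towards $B$ if $B-v$ lies in the chosen component, and towards $v$ otherwise. Every cut vertex has an outgoing edge, so any sink of this directed tree is a block. Let $B$ be a sink.

(i) Let $H$ be a branch at $B$ and let $v=v_H$. The matrix $\cL[V-v]$ is a direct sum over the components of $G-v$, and $H$ is not the chosen component. So $\cL[V-v]$ has at least two eigenvalues that are at most $\nu(H)$. Interlacing gives $\nu(H)\geq\mu_1$.

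Suppose that $\nu(H)=\mu_1$. By Proposition~\ref{prop:matrix}(ii), there is a function $f$, positive on $H$ and zero elsewhere, such that $Z_{\mu_1}f$ vanishes on $H$. The vector $Z_{\mu_1}f$ is then negative at $v$ and zero at every other vertex. For each $g\in\ker Z_{\mu_1}$ we have $g^TZ_{\mu_1}f=0$, so $g(v)=0$. Hence $f$ and $\ker Z_{\mu_1}$ span a $3$-dimensional space of functions that vanish at $v$, and whose restrictions to $V-v$ lie in the kernel of $Z_{\mu_1}[V-v]$.

Thus $\mu_1$ has multiplicity at least $3$ in $\cL[V-v]$. By Corollary~\ref{cor:conjugate}, so does $\mu_2$. This gives $\cL[V-v]$ six eigenvalues that are at most $\mu_2$, whereas $\cL$ has only five. The contradiction proves (i).

(ii) Let $Y=V\setminus B$. By (i), $\mu_1$ is not an eigenvalue of $\cL[Y]$, and by Corollary~\ref{cor:conjugate} neither is $\mu_2$. We may therefore apply Proposition~\ref{prop:matrix}(iii) with $M=Z_{\mu_2}$, $P=M[B]$ and $R=M[Y]$. (If $Y$ is empty, take $S=M$.) The matrix $M$ has nullity $2$ and three negative eigenvalues.

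Since $R$ is a direct sum over the branches, and each branch is joined to just one vertex of $B$, the matrix $QR^{-1}Q^T$ is diagonal. So the off-diagonal entries of $S$ are those of $-A[B]$, and the least eigenvalue of $S$ is simple by Proposition~\ref{prop:matrix}(ii). As $0$ is a double eigenvalue of $S$, the least eigenvalue must be negative. It follows that $R$ has at most two negative eigenvalues. Each branch with $\nu(H)<\mu_2$ contributes at least one, which proves (ii).

(iii) The matrix $S$ has nullity $2$ and a negative eigenvalue, so $B$ has at least three vertices.
\end{proof}

\begin{prop}\label{prop:longcycle}
If $G\in\cN(C_n)$, then $G$ contains a cycle of length greater than $n^2/(15m)$.
\end{prop}
\begin{proof}
Take $B$ as in Proposition~\ref{prop:block}, and let $c$ be the length of a longest cycle in $B$. Choose distinct vertices $a,b\in B$ such that every branch with $\nu(H)<\mu_2$ has $v_H\in\{a,b\}$.

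The constant functions and $\ker Z_{\mu_1}$ span a $3$-dimensional space on which the form $h^TZ_{\mu_1}h$ is nonpositive. This space contains a nonzero function $h_0$ with $h_0(a)=h_0(b)=0$. Write $h_0=h+h_1$, where $h_1$ agrees with $h_0$ on the branches with $v_H\in\{a,b\}$ and is zero elsewhere. The supports of $h$ and $h_1$ are disjoint, and no edge joins them. Hence
$$h^TZ_{\mu_1}h+h_1^TZ_{\mu_1}h_1=h_0^TZ_{\mu_1}h_0\leq0.$$
By Proposition~\ref{prop:block}(i) and~\eqref{eq:rayleigh}, the second term on the left is positive unless $h_1=0$. It follows that
\begin{equation}\label{eq:test}
h\neq0\quad\text{and}\quad\cE(h)\leq\mu_1\|h\|^2.
\end{equation}

Now write $h=f+g$, where $f$ agrees with $h$ on $B$ and takes the constant value $h(v_H)$ on each branch $H$. Then $g$ vanishes on $B$, and $f$ takes equal values at the ends of every edge outside $B$. Therefore
$$\cE(h)=\cE(f)+\cE(g).$$
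The function $g$ is supported on branches with $\nu(H)\geq\mu_2$, so $\|g\|^2\leq\cE(g)/\mu_2$.

To bound $\|f\|$, let $w\in B$ with $w\neq a$. Since $B$ is $2$-connected, $w$ is joined to $a$ by two internally disjoint paths in $B$. Their lengths $p$ and $q$ satisfy $p+q\leq c$. As $f(a)=0$, the Cauchy--Schwarz inequality along each path gives
$$\cE(f)\geq\left(\frac1p+\frac1q\right)f(w)^2\geq\frac4c\,f(w)^2.$$
Every value of $f$ is taken on $B$, and the degrees of $G$ sum to $2m$. So $\|f\|^2\leq\frac12mc\,\cE(f)$. Combining the two bounds,
$$\|h\|^2\leq\left(\sqrt{\frac{mc}{2}\,\cE(f)}+\sqrt{\frac{\cE(g)}{\mu_2}}\right)^2\leq\left(\frac{mc}{2}+\frac1{\mu_2}\right)\cE(h).$$
Comparison with~\eqref{eq:test} shows that $mc/2\geq1/\mu_1-1/\mu_2$.

Finally, $\mu_2=2\mu_1(1+\cos(\pi/N))\geq3\mu_1$ and $\mu_1\leq\pi^2/(2N^2)=2\pi^2/n^2$. Hence
$$\frac{mc}{2}\geq\frac{2}{3\mu_1}\geq\frac{n^2}{3\pi^2}>\frac{n^2}{30}.\qedhere$$
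\end{proof}

We next compare the length of a cycle with the ratio
$$F(G)=\frac{\tau(G)}{\Pi(G)},$$
which equals $n^2/m$ for $G\in\cN(C_n)$ by Proposition~\ref{prop:arith}(i). We use two facts about effective resistance, with every edge given resistance $1$.

\begin{prop}(See~\cite{lyons}.)\label{prop:resistance}
Let $u$ and $v$ be distinct nonadjacent vertices of a connected graph $G'$, and let $\rho$ be the effective resistance between them.
\begin{enumerate}[label=(\roman*)]
\item (Kirchhoff.) $\tau(G'+uv)=(1+\rho)\,\tau(G')$.
\item (Nash-Williams.) If $E_1,\ldots,E_k$ are pairwise disjoint sets of edges, each separating $u$ from $v$, then $\rho\geq\sum_i1/|E_i|$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:trees}
Let $G$ be any connected bipartite graph with at least one edge. Then $F(G)\geq4$, and $F(G)\geq|C|$ for every cycle $C$ in $G$.
\end{lemma}
\begin{proof}
We use induction on the number of edges. A path has $F=4$, and an even cycle $C$ has $F=|C|\geq4$. So we may assume that the maximum degree $\Delta$ is at least $3$. Let $C$ be a longest cycle, if $G$ has a cycle. Choose a vertex $v$ of degree $\Delta$ and an edge $e=uv$ that is not on $C$.

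Suppose first that $e$ is a bridge. Let $G_u$ and $G_v$ be the components of $G-e$ containing $u$ and $v$. Then $F(G)=t_ut_v$, where
$$t_w=\frac{\tau(G_w)}{\prod_{z\in G_w}(d_z/2)}\qquad(w\in\{u,v\})$$
and the degrees are those of $G$. If $G_w$ is a single vertex, then $t_w=2$. Otherwise, by induction,
$$t_w=\frac{d_w-1}{d_w}F(G_w)\geq\frac12F(G_w)\geq2.$$
Thus $F(G)\geq4$. If $C$ lies in $G_w$, then also $F(G)\geq2t_w\geq F(G_w)\geq|C|$.

Now suppose that $G'=G-e$ is connected. Put $p=d_u-1$ and $q=\Delta-1$, and let $W$ be the set of neighbours of $u$ in $G'$. Each of the following sets of edges separates $u$ from $v$ in $G'$:
\begin{itemize}
\item the $p$ edges at $u$,
\item the $q$ edges at $v$,
\item the edges from $W$ to vertices other than $u$, of which there are at most $pq$.
\end{itemize}
These sets are pairwise disjoint, because $v\notin W$ and $v$ is in the same colour class as $W$. By Proposition~\ref{prop:resistance},
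$$\frac{\tau(G)}{\tau(G')}\geq1+\frac1p+\frac1q+\frac1{pq}=\frac{(p+1)(q+1)}{pq}=\frac{\Pi(G)}{\Pi(G')}.$$
Hence $F(G)\geq F(G')$. Since $G'$ contains $C$, the result follows by induction.
\end{proof}

A \emph{leaf} is a vertex of degree $1$. In a connected graph that is not a path, each leaf is joined to a vertex of degree at least $3$ by a unique path whose internal vertices have degree $2$. We call this the \emph{pendant path} of the leaf.

\begin{corollary}\label{cor:leaves}
If a connected bipartite graph $G$ has $\ell$ leaves and contains a cycle $C$, then $F(G)\geq(4/3)^\ell|C|$.
\end{corollary}
\begin{proof}
The case $\ell=0$ follows from Lemma~\ref{lem:trees}. If $\ell\geq1$, take a pendant path, ending at a vertex $v$ of degree $d\geq3$, and delete all its vertices other than $v$. The resulting graph $G'$ is connected, contains $C$ and has $\ell-1$ leaves. Moreover, $\tau(G')=\tau(G)$ and
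$$\Pi(G')=\frac{2(d-1)}{d}\,\Pi(G)\geq\frac43\,\Pi(G).$$
So $F(G)\geq\frac43F(G')$, and induction on $\ell$ completes the proof.
\end{proof}

\begin{prop}\label{prop:nine}
If $G\in\cN(C_n)$, then $G$ has at most nine leaves.
\end{prop}
\begin{proof}
Let $G$ have $\ell$ leaves, and let $C$ be the cycle given by Proposition~\ref{prop:longcycle}. By Corollary~\ref{cor:leaves} and Proposition~\ref{prop:arith}(i),
$$(4/3)^\ell|C|\leq F(G)=\frac{n^2}{m}<15|C|.$$
Since $(4/3)^{10}>17$, we have $\ell\leq9$.
\end{proof}

\section{The case where $n$ is not a multiple of $4$}\label{sec:notmult4}
One more spectral invariant is needed. The sum of $1/(d_ud_v)$ over the edges is a Randi\'c index, whose connection with $\cL$ is studied in~\cite{cavers}.

\begin{lemma}\label{lem:trace}
Let $n\geq3$ and $G\in\cN(C_n)$, and put $r_v=1-2/d_v$ for each vertex $v$. Then
$$\sum_{v\in V}(d_v-2)=2\sum_{uv\in E}r_ur_v.$$
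\end{lemma}
\begin{proof}
The trace of $(I-\cL)^2$ is $2\sum_{uv\in E}1/(d_ud_v)$, and for $C_n$ this equals $n/2$. Also $\sum_{uv\in E}(1/d_u+1/d_v)=n$. Hence
$$\sum_{uv\in E}r_ur_v=m-2n+n=m-n,$$
while $\sum_v(d_v-2)=2(m-n)$.
\end{proof}

\subsection{The subcase $n\equiv2\pmod4$}\label{sec:even}

\begin{prop}\label{prop:even}
If $n\geq6$ and $n\equiv2\pmod4$, then $\cN(C_n)=\{C_n\}$.
\end{prop}
\begin{proof}
Let $G\in\cN(C_n)$, and let $K$ be the set of its vertices of degree at least $3$. If $K$ is empty, then $G$ is a path or a cycle. A path has $\Pi=1/4$, which is excluded by Proposition~\ref{prop:arith}(iii). So it is enough to obtain a contradiction when $K$ is nonempty.

Let $\ell$ be the number of leaves, let $E_K$ be the set of edges with both ends in $K$, and put
$$s=\sum_{v\in K}r_v>0,\qquad t=\sum_{v\in K}(d_v-2).$$
An edge outside $E_K$ either has an end of degree $2$ or joins a leaf to $K$. In both cases $r_ur_v\leq0$. Lemma~\ref{lem:trace} therefore gives
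\begin{equation}\label{eq:count}
t-\ell\leq2\sum_{uv\in E_K}r_ur_v.
\end{equation}
We estimate the right-hand side in two ways.

First, let $\ell_v$ be the number of pendant paths ending at $v\in K$. Then $\sum_{v\in K}\ell_v=\ell$, and $v$ has at most $d_v-\ell_v$ neighbours in $K$. Note that $d_vr_v^2=(d_v-2)-2r_v$, and that $r_v\geq1/3$ on $K$. Using $2r_ur_v\leq r_u^2+r_v^2$, we obtain
$$t-\ell\leq\sum_{v\in K}(d_v-\ell_v)r_v^2\leq t-2s-\frac{\ell}{9}.$$
Hence
\begin{equation}\label{eq:s}
s\leq\frac{4\ell}{9}.
\end{equation}
In particular $\ell>0$. Also $\ell\leq9$ by Proposition~\ref{prop:nine}.

Secondly, write $s=s_1+s_2$ according to the two colour classes of $G$. The right-hand side of~\eqref{eq:count} is at most $2s_1s_2\leq s^2/2$. Thus
\begin{equation}\label{eq:t}
t\leq\ell+\frac{s^2}{2}\leq\ell+\frac{8\ell^2}{81}\leq\frac{17\ell}{9}.
\end{equation}

For $y\geq1$ we have $\ln y\leq(y-1)/\sqrt y$, which is the inequality $z\leq\sinh z$ with $y=e^{2z}$. Taking $y=d_v/2$ gives $\ln(d_v/2)\leq\sqrt{(d_v-2)r_v/2}$ for $v\in K$. By the Cauchy--Schwarz inequality, \eqref{eq:s} and~\eqref{eq:t},
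$$\sum_{v\in K}\ln\frac{d_v}{2}\leq\sqrt{\frac{st}{2}}\leq\frac{\sqrt{34}}{9}\,\ell<\frac23\,\ell<\ell\ln2.$$
Therefore $\Pi(G)=2^{-\ell}\prod_{v\in K}(d_v/2)<1$, contrary to Proposition~\ref{prop:arith}(iii).
\end{proof}

\subsection{The subcase where $n$ is odd}\label{sec:odd}

\begin{prop}\label{prop:odd}
If $n\geq3$ is odd, then $\cN(C_n)=\{C_n\}$.
\end{prop}
\begin{proof}
Let $G\in\cN(C_n)$. Its bipartite double cover $\widetilde G$ is the graph with adjacency matrix $\left(\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\right)$. The spectrum of $\widetilde G$ consists of the numbers $\mu$ and $2-\mu$, as $\mu$ runs through the spectrum of $G$. So $\widetilde G$ is cospectral with the bipartite double cover of $C_n$, which is $C_{2n}$ because $n$ is odd.

By Proposition~\ref{prop:even}, $\widetilde G\cong C_{2n}$. Every vertex of $G$ has the same degree as its two copies in $\widetilde G$, so $G$ is $2$-regular. As $G$ is connected, it is $C_n$.
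\end{proof}

\section{The case where $n$ is a multiple of $4$}\label{sec:mult4}
The graphs $K_{1,3}$ and $C_4$ both have spectrum $\{0,1,1,2\}$. The other examples in Theorem~\ref{thm:main} can be verified together.

For integers $a\geq1$, $b\geq2$ and $c\geq0$, let $\Gamma_{a,b,c}$ be formed from a cycle $C_{2b}$ with opposite vertices $v$ and $w$ as follows. Attach two pendant paths with $a$ edges each at $v$, and, if $c>0$, two pendant paths with $c$ edges each at $w$. This graph has $2N$ vertices, where now $N=a+b+c$.

\begin{prop}\label{prop:gamma}
The spectrum of $\Gamma_{a,b,c}$ consists of the numbers $1-\cos\theta$, where $\theta$ runs through the following four lists.
\begin{center}
\begin{tabular}{c|c|c}
List & $\theta$ & Range\\
\hline\hline
1 & $j\pi/N$ & $0\leq j\leq N$\\
\hline
2 & $(2j-1)\pi/(2a)$ & $1\leq j\leq a$\\
\hline
3 & $j\pi/b$ & $1\leq j\leq b-1$\\
\hline
4 & $(2j-1)\pi/(2c)$ & $1\leq j\leq c$
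\end{tabular}
\end{center}
\end{prop}
\begin{proof}
Give each vertex a level $p\in\{0,\ldots,N\}$ by reading from left to right as in Figure~\ref{fig:mates}, so that $v$ has level $a$ and $w$ has level $a+b$. A vertex of level $p$ with $0<p<N$ has half its neighbours at level $p-1$ and half at level $p+1$. The neighbours of a vertex of level $0$ or $N$ all have level $1$ or $N-1$, respectively. Hence, for $\theta$ in List~1, the function $\cos p\theta$ is an eigenvector of $D^{-1}A$ with eigenvalue $\cos\theta$.

Lists 2, 3 and 4 correspond to the two paths attached at $v$, the two halves of the cycle, and the two paths attached at $w$. On one path of the pair, take the function
$$\cos p\theta,\qquad\sin((p-a)\theta),\qquad\cos((N-p)\theta),$$
respectively. On the other path take its negative, and elsewhere take $0$. For the listed values of $\theta$, these functions vanish at $v$ and $w$, and their values at the neighbours of each of these vertices sum to $0$. So they too are eigenvectors with eigenvalue $\cos\theta$.

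Within each list the eigenvalues are distinct. Eigenvectors from different lists are orthogonal, either by symmetry or because their supports are disjoint. We have thus found $(N+1)+a+(b-1)+c=2N$ independent eigenvectors.
\end{proof}

The spectrum of $C_{2N}$ is given by List~1 together with a second copy of the angles $j\pi/N$ for $1\leq j\leq N-1$. For $\gamma_{4k}=\Gamma_{k,k,0}$ we have $N=2k$, and Lists 2 and 3 supply the odd and the even values of $j$. For $\gamma'_{8k}=\Gamma_{2k,k,k}$ we have $N=4k$. Here List~2 supplies the odd values of $j$, List~3 the values with $j\equiv0\pmod4$, and List~4 those with $j\equiv2\pmod4$. So each of these graphs is cospectral with the cycle of the same order. The graphs $C_{8k}$, $\gamma_{8k}$ and $\gamma'_{8k}$ are pairwise nonisomorphic, since they have $0$, $2$ and $4$ leaves.

Theorem~\ref{thm:main} is now proved: part (i) in Subsections~\ref{sec:even} and~\ref{sec:odd}, and parts (ii) and (iii) in this section. We have not determined the whole of $\cN(C_n)$ when $4\mid n$, and we do not know whether it ever contains a graph other than those above. The argument of Section~\ref{sec:structure} does not extend to this case, because $\mu_1$ and $\mu_2$ are no longer tied together as in Corollary~\ref{cor:conjugate}.

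\end{document}
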